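\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The critical Robin parameter in high dimensions]{The critical Robin parameter for semiclassical\\ inequalities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Riesz means at energy $\lambda$ of the Laplacian with Robin parameter $\beta\sqrt\lambda$ on arbitrary bounded Lipschitz sets in $\R^d$. For every order $\gamma>2$, the smallest $\beta$ for which these means are always bounded by the Weyl term converges, as $d\to\infty$, to an explicit constant $\beta_\infty\approx 0.4402$. This exceeds the value suggested by two-term asymptotics by a factor of order $\sqrt d$. For every $\gamma\geq0$, including the counting function, we also compute the exponential rate in $d$ of the best constant in the inequality. The rate is positive exactly when $\beta<\beta_\infty$, and it is attained by balls. The proofs combine sum rules with an estimate of the entropy produced by random Galilean boosts.
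\end{abstract}

\maketitle

\section{Introduction and main results}

This paper asks how close to the Dirichlet condition a Robin boundary condition must be if Weyl's law is to give an upper bound on every domain. We find the answer in the limit of high dimension, along with domains that are extremal in this limit.

Throughout, $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary and outer normal $\nu$. It need not be connected. The norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_\partial$. For $b>0$, the Robin Laplacian $-\Delta_\Omega^b$ is the operator with quadratic form
\[
Q_b(u):=\|\nabla u\|^2+b\|u\|_\partial^2\,,\qquad u\in H^1(\Omega)\,.
\]
If $H$ has eigenvalues $\lambda_1\le\lambda_2\le\dots$, its Riesz mean of order $\gamma>0$ is $\Tr(H-\lambda)_-^\gamma=\sum_k(\lambda-\lambda_k)_+^\gamma$. For $\gamma=0$ this symbol stands for $N(H,\lambda):=\#\{k:\lambda_k\le\lambda\}$. Finally,
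\[
L_{\gamma,d}^{\rm sc}:=\frac{\Gamma(1+\gamma)}{(4\pi)^{d/2}\,\Gamma(1+\gamma+d/2)}\,.
\]

\subsection{Semiclassical inequalities for Robin Riesz means}

Our subject is the inequality
\begin{equation}\label{eq:main}
\Tr(-\Delta_\Omega^{\beta\sqrt\lambda}-\lambda)_-^\gamma\le L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+d/2}\qquad\text{for all }\lambda>0\,.
\end{equation}
Its Dirichlet counterpart is due to Berezin \cite{Berezin} and Li and Yau \cite{LiYau} when $\gamma\ge1$. For $\gamma=0$ it is P\'olya's conjecture \cite{Polya}, which Tang and Wang \cite{TangWang} recently proved for simply connected planar domains.

Baur and Larson \cite{BL1,BL2} introduced \eqref{eq:main}. They proved that it holds for all cuboids once $\beta$ exceeds a threshold, and asked how far this extends to other sets. Let $r_{\gamma,d}(\beta)$ be the supremum, over all $\Omega$ and $\lambda$, of the left side of \eqref{eq:main} divided by the right side. It is non-increasing in $\beta$, and it is at least $1$ by Weyl's law. Put
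\[
\beta_c(\gamma,d):=\inf\{\beta>0: r_{\gamma,d}(\beta)=1\}\,.
\]
The constant in our main result is
\[
\beta_\infty:=\max_{0\le y\le1}\Bigl(y\kappa(y)-\sqrt{\kappa(y)^2-1}\Bigr)\,,\qquad
\kappa(y):=\exp\Bigl(-\frac12\int_0^1\log(1-y^2t^2)\,dt\Bigr)\,.
\]
The choice $y=1$ gives $\beta_\infty\ge\frac12(e-\sqrt{e^2-4})>0.438$. Numerically, $\beta_\infty\approx0.4402$.

\begin{theorem}\label{thm:threshold}
Fix $\gamma>2$. Then $\beta_c(\gamma,d)$ is finite for every $d\ge 1$, and
\[
\lim_{d\to\infty}\beta_c(\gamma,d)=\beta_\infty\,.
\]
More precisely, for fixed $\beta>0$ and all sufficiently large $d$,
\begin{enumerate}
\item if $\beta<\beta_\infty$, then \eqref{eq:main} fails when $\Omega$ is a ball;
\item if $\beta>\beta_\infty$, then \eqref{eq:main} holds for every bounded Lipschitz set $\Omega\subset\R^d$.
\end{enumerate}
\end{theorem}

On a fixed domain, the second term in the asymptotic expansion of the left side of \eqref{eq:main} changes sign at a value $\beta_W(\gamma,d-1)$; see \cite{FrankGeisinger,BL1}. Baur and Larson discovered that the threshold for cuboids can be strictly larger than this value. By \cite[Lemma 7.2]{BL1} we have $\beta_W(\gamma,d-1)\sim c_*\sqrt{2/d}$, where $c_*\approx0.769$. For general sets, and already for convex ones, the prediction from two-term asymptotics is therefore off by a factor of order $\sqrt d$. The obstruction comes from boundaries whose principal curvatures add up to a multiple of $\sqrt\lambda$.

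\subsection{An asymptotic shape optimization problem}

Let $M_{\gamma,d}(\lambda,b)$ be the supremum of $\Tr(-\Delta_\Omega^b-\lambda)_-^\gamma$ over all $\Omega$ with $|\Omega|=1$. Then
\begin{equation}\label{eq:shape}
\lim_{\lambda\to\infty}\frac{M_{\gamma,d}(\lambda,\beta\sqrt\lambda)}{L_{\gamma,d}^{\rm sc}\lambda^{\gamma+d/2}}=r_{\gamma,d}(\beta)\,.
\end{equation}
The upper bound is the definition of $r_{\gamma,d}$. For the lower bound, take $\lfloor\lambda^{d/2}/|\Omega_0|\rfloor$ separated copies of $\lambda^{-1/2}\Omega_0$, with $\Omega_0$ arbitrary, and make up the missing measure with a ball.

Our second result evaluates \eqref{eq:shape} on the exponential scale. Define
\[
\Phi(a,h):=\frac12\int_0^1\log(a-h^2t^2)\,dt\qquad\text{for }a\ge h^2\,,
\]
and
\begin{equation}\label{eq:rate}
\cR(\beta):=\max\bigl\{\Phi(a,h):\ h\ge0\,,\ h^2\le a\le1+(h-\beta)_+^2\bigr\}\,.
\end{equation}

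\begin{theorem}\label{thm:rate}
Fix $\gamma\ge0$ and $\beta>0$. Then
\[
\lim_{d\to\infty}\frac1d\log r_{\gamma,d}(\beta)=\cR(\beta)\,,
\]
and the limit is the same if only balls are admitted in the definition of $r_{\gamma,d}$. Moreover, $\cR(\beta)>0$ for $\beta<\beta_\infty$ and $\cR(\beta)=0$ for $\beta\ge\beta_\infty$.
\end{theorem}

Thus disjoint unions of equal balls attain the limit \eqref{eq:shape} up to a factor $e^{o(d)}$, for every $\beta$. Above $\beta_\infty$ we obtain more for the counting function.

\begin{corollary}\label{cor:counting}
If $\beta>\beta_\infty$, then $\limsup_{d\to\infty}r_{0,d}(\beta)\le e^2/2$.
\end{corollary}

Earlier results on the optimality of balls concern the situation where each ball contributes one eigenvalue. The ball minimizes the first Robin eigenvalue, by the theorem of Bossel and Daners \cite{Bossel,Daners}. Antunes, Freitas and Kennedy \cite{AFK} conjectured that $k$ equal balls minimize the $k$-th eigenvalue when the Robin parameter is small. Freitas and Kennedy \cite{FK} proved an analogue for unions of rectangles, and Dai, Long and Sun \cite{DLS} proved optimality of $k$ equal balls when the product of the radius and the parameter is at most some $c_d>0$. By contrast, the balls used for Theorem \ref{thm:rate} may each carry exponentially many eigenvalues.

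Two questions are left open here. We do not prove \eqref{eq:main} for $\gamma\le2$; for $\gamma=0$ it would imply P\'olya's conjecture. Nor do we prove that maximizers of $M_{\gamma,d}$ converge.

\subsection{Outline of the strategy and structure of the paper}

Section \ref{sec:balls} contains the lower bound in Theorem \ref{thm:rate}, which is a computation on balls.

For the upper bound, we regard the logarithm of the number of eigenvalues as the entropy of a quantum state. We heat this state by random boosts $e^{iq\cdot x}$ until the boundary no longer matters, and bound the entropy gained on the way from below. Integrating an uncertainty inequality along such a flow goes back to Stam \cite{Stam}, and in the quantum setting to K\"onig and Smith \cite{KS}. The inequalities we need are proved in Section \ref{sec:entropy}.

The difficulty is that functions in $H^1(\Omega)$, extended by zero, generally have infinite kinetic energy. In Section \ref{sec:upper} we construct a bounded substitute for the momentum from the spectral data of two nearby Robin operators. In high dimension it transforms under a typical boost just as the true momentum does.

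Section \ref{sec:exact} removes the factor $e^{o(d)}$ and proves Theorem \ref{thm:threshold}. It starts from the sum rules of Harrell and Stubbe \cite{HS} and the monotonicity argument of Stubbe \cite{Stubbe}; see also their recent use by Speciel \cite{Speciel}. The Robin condition produces an error term in these sum rules. A localized form of Theorem \ref{thm:rate} shows that too few eigenfunctions contribute to it.

\section{High-dimensional balls}\label{sec:balls}

The admissible set in \eqref{eq:rate} is compact, and $\Phi$ is continuous with values in $[-\infty,\infty)$. Hence the maximum is attained.

\begin{lemma}\label{lem:sign}
We have $\cR(\beta)\ge0$, with strict inequality if and only if $\beta<\beta_\infty$.
\end{lemma}

\begin{proof}
The pair $(1,0)$ is admissible and $\Phi(1,0)=0$. With $y=h/\sqrt a$ we have $\Phi(a,h)=\log(\sqrt a/\kappa(y))$. This is positive exactly when $a>\kappa(y)^2$, which forces $a>1$. For $a>1$ the upper constraint in \eqref{eq:rate} reads $\beta\le y\sqrt a-\sqrt{a-1}$, and the right side decreases strictly in $a$. So a positive value is admissible for a given $y$ if and only if $\beta<y\kappa(y)-\sqrt{\kappa(y)^2-1}$.
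\end{proof}

\begin{lemma}\label{lem:balls}
Let $\gamma\ge0$ and $\beta>0$. Then $\liminf_{d\to\infty}d^{-1}\log r_{\gamma,d}(\beta)\ge\cR(\beta)$, even if only balls are admitted.
\end{lemma}

\begin{proof}
If $\cR(\beta)=0$, this follows from Weyl's law. Otherwise the maximum in \eqref{eq:rate} is attained with $h>\beta$. By continuity, it suffices to obtain the lower bound $\Phi(a,h)$ whenever $h>\beta$ and $h^2<a<1+(h-\beta)^2$.

Let $B$ be the centered ball of radius $R=d/(2h)$. Put $\alpha=\sqrt a/(2h)-1/2$ and $l=\lfloor\alpha d\rfloor$. For $d\ge3$ consider the functions $u(x)=e^{-\beta|x|}Y(x/|x|)$, where $Y$ is a homogeneous polynomial of degree $l$. They form a subspace of $H^1(B)$ of dimension $\binom{l+d-1}{l}$. With $I_n=\int_0^Rr^{d-n}e^{-2\beta r}\,dr$,
\[
\frac{Q_\beta(u)}{\|u\|^2}\le\beta^2+\beta\,\frac{R^{d-1}e^{-2\beta R}}{I_1}+l(l+d-2)\frac{I_3}{I_1}\,.
\]
Substituting $r=R-t$ and using dominated convergence gives $I_n\sim R^{d-n}e^{-2\beta R}/(2h-2\beta)$. The right side therefore tends to
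\[
\beta^2+2\beta(h-\beta)+a-h^2=a-(h-\beta)^2<1\,.
\]
Hence $\Tr(-\Delta_B^\beta-1)_-^\gamma\ge c\binom{l+d-1}{l}$ for large $d$, with $c>0$ independent of $d$. By Stirling's formula,
\[
\frac1d\log\binom{l+d-1}{l}\to1+\int_0^1\log(\alpha+t)\,dt\,,\qquad
\frac1d\log\bigl(L_{\gamma,d}^{\rm sc}|B|\bigr)\to1-\log(2h)\,.
\]
The difference of these limits is $\frac12\int_{-1}^1\log(\sqrt a+ht)\,dt=\Phi(a,h)$.
\end{proof}

\section{Entropy inequalities}\label{sec:entropy}

In this section and the next, $G\subset\Omega$ is a measurable set. Let $\cV$ be the space of complex-valued $u\in H^1(\Omega)$ that vanish almost everywhere outside $G$, with norm
\[
\|u\|_1^2:=\|\nabla u\|^2+\|u\|_\partial^2+\|u\|^2\,.
\]
Let $\cH$ be the closure of $\cV$ in $L^2(\Omega)$. Both spaces are invariant under multiplication by smooth functions on $\R^d$.

A \emph{state} is an operator $\Gamma\ge0$ on $\cH$ with trace one. Its entropy is $S(\Gamma)=-\Tr\Gamma\log\Gamma$. For a tuple $T=(T_1,\dots,T_d)$ of bounded operators we write $\|T\|_\Gamma^2:=\sum_\alpha\Tr T_\alpha\Gamma T_\alpha^*$. In an orthonormal eigenbasis of $\Gamma$ with eigenvalues $p_j$, the matrix elements $T_{jk}$ are vectors in $\mathbb C^d$. We define
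\[
I(\Gamma):=\sum_{j,k}(p_j-p_k)(\log p_j-\log p_k)|x_{jk}|^2\in[0,\infty]\,,
\]
where terms with $p_j=p_k$ or $x_{jk}=0$ are omitted.

For $\theta\ge0$, let $q$ be a centered Gaussian vector in $\R^d$ with covariance $(\theta/d)\,\mathrm{Id}$. Put
\[
U:=e^{iq\cdot x}\,,\qquad\Gamma_\theta:=\E\,U\Gamma U^*\,.
\]
The first lemma is a form of the quantum de Bruijn identity of \cite{KS}.

\begin{lemma}\label{lem:bruijn}
If $\Gamma$ has finite rank and $M>0$, then
\[
S(\Gamma_M)-S(\Gamma)=\frac1{2d}\int_0^MI(\Gamma_\theta)\,d\theta\,.
\]
\end{lemma}

\begin{proof}
The kernel of $\Gamma_\theta$ is $\Gamma(x,y)e^{-\theta|x-y|^2/(2d)}$. Since $\Omega$ is bounded, $\partial_\theta\Gamma_\theta=-\frac1{2d}\sum_\alpha[x_\alpha,[x_\alpha,\Gamma_\theta]]$ in trace norm. For $\eta>0$, the function $s_\eta(p)=-\int_0^p(1+\log(t+\eta))\,dt$ is analytic near $[0,1]$ and vanishes at $0$. Therefore, in an eigenbasis of $\Gamma_\theta$,
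\[
\frac{d}{d\theta}\Tr s_\eta(\Gamma_\theta)=\frac1{2d}\sum_{j,k}(p_j-p_k)\log\Bigl(\frac{p_j+\eta}{p_k+\eta}\Bigr)|x_{jk}|^2\,.
\]
Integrate in $\theta$, and let $\eta\downarrow0$ by monotone convergence on both sides.
\end{proof}

Next comes an inequality of Cram\'er--Rao type.

\begin{lemma}\label{lem:CR}
Let $\Gamma$ be a state and let $J,Z$ be $d$-tuples of bounded self-adjoint operators. If $m:=\sum_\alpha\Tr\bigl(\Gamma\,i[J_\alpha,x_\alpha]\bigr)\neq0$, then
\[
I(\Gamma)\ge\int_0^1\frac{m^2\,dt}{(1-t^2)\|J\|_\Gamma^2+t^2\|iJ+Z\|_\Gamma^2}\,.
\]
\end{lemma}

\begin{proof}
For $p_j+p_k>0$ and $0\le t<1$, set
\[
\mu_{jk}(t):=(1-t^2)\frac{p_j+p_k}2+t^2\frac{2p_jp_k}{p_j+p_k}\,,\qquad\text{so that}\quad
\int_0^1\frac{dt}{\mu_{jk}(t)}=\frac{\log p_j-\log p_k}{p_j-p_k}\,.
\]
Since $m=i\sum_{j,k}(p_j-p_k)J_{jk}\cdot x_{kj}$, the Cauchy--Schwarz inequality gives
\[
m^2\le\sum_{j,k}\frac{(p_j-p_k)^2}{\mu_{jk}(t)}|x_{jk}|^2\ \sum_{j,k}\mu_{jk}(t)|J_{jk}|^2\,.
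\]
With $T=iJ+Z$ we have $2iJ_{kj}=T_{kj}-\overline{T_{jk}}$. Hence
\[
\frac{2p_jp_k}{p_j+p_k}|J_{jk}|^2\le\frac12\bigl(p_j|T_{kj}|^2+p_k|T_{jk}|^2\bigr)\,.
\]
It follows that $\sum_{j,k}\mu_{jk}(t)|J_{jk}|^2\le(1-t^2)\|J\|_\Gamma^2+t^2\|T\|_\Gamma^2$. Divide by this quantity and integrate in $t$.
\end{proof}

The last lemma bounds the entropy at the end of the flow. It is Berezin's argument \cite{Berezin}, applied to a fractional moment of the momentum.

\begin{lemma}\label{lem:end}
Let $\Gamma$ be a state of finite rank whose range lies in $\cV$. Suppose that $\|u\|_1^2\le K\|u\|^2$ on this range. Then
\[
S(\Gamma_M)\le\log\bigl(L_{0,d}^{\rm sc}|G|\bigr)+2d\log(M^{1/4}+4K)+\log(e\sqrt{2d})\,.
\]
\end{lemma}

\begin{proof}
Extend $u\in\cV$ by zero. Then $|u|u$ has bounded variation on $\R^d$. Complex numbers satisfy $|z-w|^2\le2\bigl||z|z-|w|w\bigr|$, so
\[
\int_{\R^d}|u(x+y)-u(x)|^2\,dx\le4\|u\|\,\|y\cdot\nabla u\|+2\int_{\partial\Omega}|y\cdot\nu|\,|u|^2\,.
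\]
Averaging over a centered Gaussian $y$ with covariance $t^2\,\mathrm{Id}$ gives
\[
\int(1-e^{-t^2|\xi|^2/2})|\hat u(\xi)|^2\,d\xi\le t\|u\|_1^2\,.
\]
Thus $\int_{|\xi|>1/t}|\hat u|^2\le3t\|u\|_1^2$, and consequently $\int|\xi|^{1/2}|\hat u|^2\le4\|u\|_1^2$.

Let $e_j$ be orthonormal eigenfunctions of $\Gamma_M$ with eigenvalues $p_j>0$, and put $E_j=\int|\xi|^{1/2}|\hat e_j|^2$. Since $|\xi+q|^{1/2}\le|\xi|^{1/2}+|q|^{1/2}$, we get $\sum_jp_jE_j\le M^{1/4}+4K$. For $c>0$, the inequalities of Jensen and Bessel yield
\[
\sum_je^{-cE_j}\le\frac{|G|}{(2\pi)^d}\int e^{-c|\xi|^{1/2}}\,d\xi=L_{0,d}^{\rm sc}|G|\,(2d)!\,c^{-2d}\,.
\]
Insert both bounds in the Gibbs inequality $S(\Gamma_M)\le c\sum_jp_jE_j+\log\sum_je^{-cE_j}$. The claim follows on choosing $c=2d/(M^{1/4}+4K)$ and using $n!\le e\sqrt n\,(n/e)^n$.
\end{proof}

\section{An upper bound for the counting function}\label{sec:upper}

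The aim of this section is the following result. The freedom to choose $G$ will be needed in Section \ref{sec:exact}.

\begin{theorem}\label{thm:upper}
Let $\beta,\delta>0$. There is a $d_0$ such that the following holds for all $d\ge d_0$ and all $G\subset\Omega\subset\R^d$. If $Q_\beta(u)\le\|u\|^2$ on an $N$-dimensional subspace of $\cV$, then
\[
N\le e^{d(\cR(\beta)+\delta)}L_{0,d}^{\rm sc}|G|\,.
\]
\end{theorem}

\begin{proof}
Suppose that there are counterexamples along a sequence $d\to\infty$. Replacing each by $d$ separated translates of itself, we may assume that $N\ge d$. Let $H_b$ be the operator in $\cH$ with form $Q_b$ on $\cV$, and let $\lambda_k(b)$ be its eigenvalues. Then $\lambda_N(b)\le1$ for $b\le\beta$.

Fix an integer $n\ge3$; it will tend to infinity at the very end. Below, $C$ denotes constants that depend only on $\beta$.

\medskip
\noindent\emph{Step 1: A subspace on which the boundary norm is almost constant.}
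Put $\eta=\beta/n^2$ and $b_i=\beta-i\eta\ge\beta/2$ for $0\le i\le n+1$. For $k\le N$, the sum $\sum_i\lambda_k(b_i)$ is non-decreasing in $k$ and lies in $[0,n+2]$. Fix an integer $m>n(n+2)/\eta$ and consider $k=4^j\lfloor4^{-m}N\rfloor$ for $0\le j<m$. For one of these values,
\begin{equation}\label{eq:flat}
\lambda_{4k}(b_i)-\lambda_k(b_i)\le\eta/n\qquad\text{for all }i\,.
\end{equation}
Moreover $4k\le N$ and $\log k=\log N-O(1)$ as $d\to\infty$.

The function $\lambda_k(b)$ is non-decreasing, and $\lambda_k(b)/b$ is non-increasing. Hence the slopes $s_i=(\lambda_k(b_i)-\lambda_k(b_{i+1}))/\eta$ lie in $[0,2/\beta]$. Some $i\in\{1,\dots,n\}$ therefore satisfies $s_i\le s_{i-1}+2/(\beta n)$. Set
\[
b:=b_i\,,\qquad\Lambda:=\lambda_{4k}(b)\le1\,,\qquad\Lambda':=\lambda_k(b-\eta)\,,\qquad B:=(\Lambda-\Lambda')/\eta\,.
\]
By \eqref{eq:flat}, $0\le B\le s_i+1/n$.

Let $E$ consist of the functions in the span of the first $4k$ eigenfunctions of $H_b$ that are orthogonal to the first $k$ eigenfunctions of both $H_{b-\eta}$ and $H_{b+\eta}$. Then $\dim E\ge2k$. For normalized $u\in E$,
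\[
\|u\|_\partial^2=\frac{Q_{b+\eta}(u)-Q_b(u)}{\eta}\ge\frac{\lambda_k(b+\eta)-\Lambda}{\eta}\ge s_{i-1}-\frac1n\ge B-\frac Cn\,.
\]
Consequently,
\begin{equation}\label{eq:kinetic}
\|\nabla u\|^2\le1-bB+C/n\,.
\end{equation}
Let $\Gamma$ be the projection onto $E$ divided by $\dim E$. Then $S(\Gamma)\ge\log N-O(1)$.

\medskip
\noindent\emph{Step 2: A bounded momentum operator.}
Choose continuous piecewise linear functions $f,g\ge0$ as follows. The function $f$ equals $1$ on $[0,\Lambda]$, vanishes outside $[-1,\Lambda+\eta/n]$, and is linear on the two intervals in between. The function $g(\mu)$ equals $(\Lambda'-\mu)_+$ for $\mu\ge0$, vanishes for $\mu\le-1$, and is linear in between. For $\theta\ge0$ put
\[
f_\theta:=f(H_b-\theta)\,,\qquad g_\theta:=g(H_{b-\eta}-\theta)\,,\qquad
F_\theta:=f_\theta\Bigl(1+\frac n\eta f_\theta g_\theta f_\theta\Bigr)^{-1}.
\]
Then $F_0$ is a contraction on $\cH$, and $F_0u=F_0^*u=u$ for $u\in E$. If $u\in\cH$ and $v=F_0u$, then $\langle v,g_0v\rangle\le(\eta/n)\|u\|^2$. Hence
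\[
Q_b(v)\le(\Lambda+\eta/n)\|v\|^2\,,\qquad Q_{b-\eta}(v)\ge\Lambda'\|v\|^2-(\eta/n)\|u\|^2\,.
\]
Subtracting, we obtain
\begin{equation}\label{eq:trace}
\|F_0u\|_\partial^2\le(B+2/n)\|u\|^2\qquad\text{for all }u\in\cH\,.
\end{equation}

We work in the triple $\cV\subset\cH\subset\cV^*$. Define $D_\alpha,\Sigma_\alpha\colon\cV\to\cV^*$ by
\[
\langle v,D_\alpha u\rangle=\int_\Omega\bar v\,\partial_\alpha u\,,\qquad\langle v,\Sigma_\alpha u\rangle=\int_{\partial\Omega}\nu_\alpha\bar vu\,.
\]
As maps $\cV\to(\cV^*)^d$, both $D$ and $\Sigma$ have norm at most $1$. By the divergence theorem, the components of $P:=-i(D-\Sigma/2)$ are symmetric. Thus
\[
P^\theta:=F_\theta^*PF_\theta\,,\qquad\Sigma^\theta:=F_\theta^*\Sigma F_\theta
\]
are $d$-tuples of bounded self-adjoint operators on $\cH$. From \eqref{eq:trace}, its adjoint and $\sum_\alpha\nu_\alpha^2=1$, and from \eqref{eq:kinetic}, we get
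\begin{equation}\label{eq:twobounds}
\|\Sigma^0\|_\Gamma\le B+2/n\,,\qquad\|iP^0+\Sigma^0/2\|_\Gamma^2=\|F_0^*DF_0\|_\Gamma^2\le1-bB+C/n\,.
\end{equation}

Pass to a subsequence along which the quadratic polynomials $c\mapsto\|iP^0+c\Sigma^0\|_\Gamma^2$, $c\in\R$, converge. Their limit is non-negative, so it can be written as
\[
a-2chs+c^2s^2\,,\qquad\text{with }s\ge0\text{ and }a\ge h^2\,.
\]
Here $h$ is real, and we take $h=0$ if $s=0$. By \eqref{eq:twobounds}, $a-hs+s^2/4\le1-bs+C/n$. Since $b\ge\beta-\beta/n$, this gives
\begin{equation}\label{eq:constraint}
h^2\le a\le1+(|h|-\beta+\beta/n)_+^2+C/n\,.
\end{equation}
Put $Z^\theta=(h/s)\Sigma^\theta$, or $Z^\theta=0$ if $s=0$. Then $\|P^0\|_\Gamma^2\to a$ and $\|iP^0+Z^0\|_\Gamma^2\to a-h^2$.

\medskip
\noindent\emph{Step 3: Behavior under random boosts.}
Fix $\theta>0$, and let $q$ and $U$ be as in Section \ref{sec:entropy}. For operators between Hilbert spaces, with $T$ non-random, write $T_q\approx T$ if the following two conditions hold:
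\begin{itemize}
\item $\|T_q\|+\|T\|$ is bounded by a polynomial in $|q|$ that does not depend on $d$;
\item $\sup_{\|u\|\le1}\E\|(T_q-T)u\|^2\to0$ as $d\to\infty$.
\end{itemize}
All moments of $|q|$ are bounded uniformly in $d$. By Cauchy--Schwarz, the second condition then persists if a power of $1+|q|$ is inserted in the expectation. It follows that $\approx$ is preserved by sums and products. It is also preserved when the operators act componentwise on $d$-tuples.

As maps from $\cV$ to $\cV^*$, we have $U^*\Sigma U=\Sigma$, $U^*PU=P+q$, and
\[
U^*(H_b-\theta)U=H_b+W\,,\qquad W:=2q\cdot P+|q|^2-\theta\,.
\]
The dimension now enters. For $v\in\cV$,
\[
\E\|q\cdot Pv\|_{\cV^*}^2=\frac\theta d\sum_\alpha\|P_\alpha v\|_{\cV^*}^2\le\frac{9\theta}{4d}\|v\|_1^2\,,\qquad\E(|q|^2-\theta)^2=\frac{2\theta^2}{d}\,.
\]
The norm of $U$ on $\cV$ is at most $1+|q|$. So the norm of $(H_b+W\pm i)^{-1}=U^*(H_b-\theta\pm i)^{-1}U$ from $\cV^*$ to $\cV$ is polynomially bounded. The resolvent identity then shows that
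\[
(H_b+W\pm i)^{-1}\approx(H_b\pm i)^{-1}\qquad\text{as maps }\cV^*\to\cV\,.
\]

As $d$ varies, the functions $(1+\mu^2)f(\mu)$ stay in a compact subset of $C_0(\R)$. By the Stone--Weierstrass theorem, they can be approximated to any given accuracy by finitely many polynomials in $(\mu\pm i)^{-1}$. Placing one resolvent on each side, we conclude that $U^*f_\theta U\approx f_0$ as maps $\cV^*\to\cV$. In the same way $U^*g_\theta U\approx g_0$. Another use of the resolvent identity handles the inverse in $F_\theta$, and gives
\[
U^*F_\theta U\approx F_0\colon\cH\to\cV\,,\qquad U^*F_\theta^*U\approx F_0^*\colon\cV^*\to\cH\,.
\]
Recall that $F_0^*F_0u=u$ on $E$. Hence, uniformly over normalized $u\in E$,
\begin{equation}\label{eq:covariance}
\E\|(U^*P^\theta U-P^0-q)u\|^2\to0\,,\qquad\E\|(U^*Z^\theta U-Z^0)u\|^2\to0\,.
\end{equation}

Since $\E q=0$ and $\E|q|^2=\theta$, this implies
\begin{equation}\label{eq:moments}
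\|P^\theta\|_{\Gamma_\theta}^2\to a+\theta\,,\qquad\|iP^\theta+Z^\theta\|_{\Gamma_\theta}^2\to a+\theta-h^2\,.
\end{equation}
Furthermore, Gaussian integration by parts and \eqref{eq:covariance} give
\begin{equation}\label{eq:commutator}
\begin{aligned}
\sum_\alpha\Tr\bigl(\Gamma_\theta\,i[P^\theta_\alpha,x_\alpha]\bigr)&=\E\operatorname{div}_q\Tr(\Gamma U^*P^\theta U)\\
&=\frac d\theta\,\E\,q\cdot\Tr(\Gamma U^*P^\theta U)=d(1+o(1))\,.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 4: Conclusion.}
By Lemma \ref{lem:CR}, \eqref{eq:moments} and \eqref{eq:commutator}, for every $\theta>0$,
\[
\liminf_{d\to\infty}\frac{I(\Gamma_\theta)}{2d^2}\ge\frac12\int_0^1\frac{dt}{a+\theta-h^2t^2}=\partial_\theta\Phi(a+\theta,h)\,.
\]
Note that $\Phi(a+M,h)\ge\frac12\log M$. Lemma \ref{lem:bruijn} and Fatou's lemma thus yield
\[
\liminf_{d\to\infty}\frac{S(\Gamma_M)-S(\Gamma)}{d}\ge\frac12\log M-\Phi(a,h)\,.
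\]
Lemma \ref{lem:end} applies with $K=C$. As we started from counterexamples, we find
\[
\cR(\beta)+\delta\le\limsup_{d\to\infty}\frac1d\log\frac{N}{L_{0,d}^{\rm sc}|G|}\le\Phi(a,h)+2\log(1+CM^{-1/4})\,.
\]
Let $M\to\infty$. For every $n$ we obtain a pair $(a,|h|)$ that satisfies \eqref{eq:constraint} and $\Phi(a,|h|)\ge\cR(\beta)+\delta$. These pairs are bounded, and any limit point as $n\to\infty$ is admissible in \eqref{eq:rate}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By scaling we may take $\lambda=1$. Then every Riesz mean is at most the counting function, and $L_{0,d}^{\rm sc}/L_{\gamma,d}^{\rm sc}=O(d^\gamma)$. The upper bound is therefore Theorem \ref{thm:upper} with $G=\Omega$. The remaining claims are Lemmas \ref{lem:sign} and \ref{lem:balls}.
\end{proof}

\section{The inequality with the semiclassical constant}\label{sec:exact}

We now prove Theorem \ref{thm:threshold}. Fix $\gamma>2$, $\beta>0$ and $\eps\in(0,1/8)$. Write $L=L_{\gamma,d}^{\rm sc}$, $f(\lambda)=(1-\lambda)_+^\gamma$ and $g=-f'$. All functions in this section are real-valued.

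Constants $C$ depend only on $\gamma$ and $\beta$. Constants $C_\eps$ may also depend on $\eps$, while $C_\gamma,c_\gamma>0$ depend only on $\gamma$. None of them depends on $d$.

Given a bounded potential $V\ge0$, let $u_j$ be an orthonormal basis of eigenfunctions of $H=-\Delta_\Omega^\beta+V$, with eigenvalues $\lambda_j$. Put $f_j=f(\lambda_j)$, $g_j=g(\lambda_j)$ and $\rho=\sum_jg_ju_j^2$.

\subsection{An extremal counterexample}

\beg{lemma}\label{lem:extremal}
If $r_{\gamma,d}(\beta)>1$, there are a set $\Omega$ and a potential $0\le V\le1/\eps$ for which $\rho\not\equiv0$,
\begin{equation}\label{eq:density}
\rho\ge\eps L\quad\text{almost everywhere on }\{V<1/\eps\}\,,
\end{equation}
and
\begin{equation}\label{eq:critical}
d\sum_jf_j=\sum_jg_j\bigl(2\|\nabla u_j\|^2+\beta\|u_j\|_\partial^2\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ violate \eqref{eq:main}. For $\hbar>0$ and $0\le V\le1/\eps$ set
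\[
\mathcal M(\hbar,V):=\hbar^d\Tr f\bigl(-\hbar^2\Delta_\Omega^{\beta/\hbar}+V\bigr)+\eps L\int_\Omega V\,.
\]
By assumption, $\mathcal M(\hbar,0)>L|\Omega|$ for some $\hbar$. For large $\hbar$ the trace vanishes, so $\mathcal M\le L|\Omega|$. We claim that also
\begin{equation}\label{eq:hbar}
\limsup_{\hbar\to0}\ \sup_V\mathcal M(\hbar,V)\le L|\Omega|\,.
\end{equation}

Let $\omega\Subset\Omega$ be open. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_c^\infty(\Omega)$, and $\chi_2=0$ on $\omega$. By the IMS formula, the eigenvalues in question are bounded below, up to $O(\hbar^2)$, by those of a direct sum of two operators.

The first is $-\hbar^2\Delta+V$ with Dirichlet conditions. The inequality of Laptev and Weidl \cite{LW} states that $\Tr(-\Delta+W)_-^\gamma\le L\int W_-^{\gamma+d/2}$ on $\R^d$ for $\gamma\ge3/2$. So this operator contributes to $\mathcal M$ at most
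\[
L\int_\Omega(1-V)_+^{\gamma+d/2}+o(1)\le L\int_\Omega(1-\eps V)+o(1)\,.
\]
The second has the form $\hbar^2\|\nabla u\|^2$ on the functions in $H^1(\Omega)$ that vanish on $\omega$. These are orthogonal to $H_0^1(\omega)$, both in $L^2$ and in energy. Hence it has at most $N(-\Delta_\Omega^{\rm N},2\hbar^{-2})-N(-\Delta_\omega^{\rm D},2\hbar^{-2})$ eigenvalues below $2$. By Weyl's law for the Neumann and Dirichlet Laplacians \cite[Chapter 3]{FLW}, its contribution is asymptotically bounded by a multiple of $|\Omega\setminus\omega|$. Letting $\omega$ exhaust $\Omega$ proves \eqref{eq:hbar}.

Since $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, the eigenvalues are continuous in $(\hbar,V)$ for the weak-$*$ topology on $V$. So $\mathcal M$ attains its maximum, and the trace is non-zero there. After dilating $\Omega$ we may assume that this happens at $\hbar=1$. By first-order perturbation theory, $\partial_\hbar\mathcal M=0$ is \eqref{eq:critical}. The derivative in a direction $W$ of the potential is $\int(\eps L-\rho)W$, which gives \eqref{eq:density}.
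\end{proof}

From now on $\Omega$ and $V$ are as in Lemma \ref{lem:extremal}, and $Q$ is the quadratic form of $H$.

\subsection{The sum rule}

Define vectors in $\R^d$ by
\[
X_{jk}=\int_\Omega x\,u_ju_k\,,\qquad J_{jk}=\frac12\int_\Omega(u_j\nabla u_k-u_k\nabla u_j)\,,\qquad\Sigma_{jk}=\int_{\partial\Omega}\nu\,u_ju_k\,.
\]
Testing the eigenvalue equations with $x_\alpha u_j$, $x_\alpha u_k$ and $x_\alpha^2u_j$ gives
\begin{equation}\label{eq:sumrule}
(\lambda_k-\lambda_j)X_{jk}=2J_{jk}\,,\qquad\sum_k(\lambda_k-\lambda_j)|X_{jk}|^2=d\,.
\end{equation}
Since $\beta\|u\|_\partial^2\le Q(u)$, Bessel's inequality for the inner product $Q$ gives
\begin{equation}\label{eq:bessel}
\sum_k\frac1{\lambda_k}\Bigl|\int_{\partial\Omega}\nu\,wu_k\Bigr|^2\le\frac{\|w\|_\partial^2}{\beta}\qquad\text{for }w\in L^2(\partial\Omega)\,.
\end{equation}

Let $g_{jk}$ be the mean value of $g$ between $\lambda_j$ and $\lambda_k$. For $\lambda_j\le\lambda_k$,
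\begin{equation}\label{eq:gjk}
g_{jk}\le\min\Bigl\{g_j,\frac{(1-\lambda_j)g_j}{\gamma(\lambda_k-\lambda_j)}\Bigr\}\le\frac{2g_j}{\lambda_k}\,.
\end{equation}
If in addition $\lambda_j<1$, put
\[
z=\frac{\lambda_k-\lambda_j}{1-\lambda_j}\,,\qquad e_{jk}=e_{kj}=g_j\min\{z^2,1/z\}\,.
\]
Put $e_{jk}=0$ when $\lambda_j,\lambda_k\ge1$. We compare the two quantities
\[
\mathcal D:=\beta\|\sqrt\rho\|_\partial^2+\|\nabla\sqrt\rho\|^2+\sum_{j,k}e_{jk}|J_{jk}|^2\,,\qquad
\mathcal S:=\sum_{j,k}g_{jk}|\Sigma_{jk}|^2\,.
\]
Note that $\mathcal D>0$, because $\rho\not\equiv0$. By \eqref{eq:bessel} and \eqref{eq:gjk},
\begin{equation}\label{eq:crude}
\mathcal S\le4\beta^{-1}\|\sqrt\rho\|_\partial^2<\infty\,.
\end{equation}

\begin{lemma}\label{lem:sumrule}
We have $\mathcal D\le C_\gamma\mathcal S$.
\end{lemma}

\begin{proof}
We first show that any $J,A\in\R^d$ satisfy
\begin{equation}\label{eq:pair}
(g_{jk}+c_\gamma e_{jk})|J|^2\le\tfrac12g_j|A/2-J|^2+\tfrac12g_k|A/2+J|^2+C_\gamma g_{jk}|A|^2\,.
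\end{equation}
We may assume that $\lambda_j<\min\{1,\lambda_k\}$. Put
\[
m=\frac{g_j+g_k}2\,,\qquad t=\frac{g_{jk}}m\,,\qquad y=\frac{g_j-g_k}{2m}\le1\,.
\]
By homogeneity, $t$ and $y$ are continuous functions of $z>0$ alone. As $\gamma>2$, the function $g$ is convex, and strictly convex on $(-\infty,1)$. Hence $t<1$. We have $t=2/(\gamma z)$ for $z\ge1$. As $z\to0$, we have $1-t\sim(\gamma-1)(\gamma-2)z^2/12$ and $y=O(z)$. It follows that
\[
y^2\le C_\gamma(1-t)\,,\qquad\tfrac12mt(1-t)\ge c_\gamma e_{jk}\,.
\]
By the second bound, \eqref{eq:pair} holds provided that
\[
(1-t)(1-t/2)|J|^2-yJ\cdot A+(1/4+C_\gamma t)|A|^2\ge0\,.
\]
This is the case if $y^2\le(1-t)(1-t/2)(1+4C_\gamma t)$. For a sufficiently large $C_\gamma$, the last inequality follows from $y\le1$ when $t\le1/2$, and from the first bound when $t\ge1/2$. This proves \eqref{eq:pair}.

Let $Y=\nabla\rho/(2\rho)$, with $Y=0$ where $\rho=0$, and let $Y_{jk}=\int Yu_ju_k$. We only use this when $g_j+g_k>0$. For $\vartheta>0$,
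\[
\sum_jg_j\|(\nabla-\vartheta Y)u_j\|^2=\sum_jg_j\|\nabla u_j\|^2-(2\vartheta-\vartheta^2)\|\nabla\sqrt\rho\|^2\,.
\]
Since $g_{jk}\le(g_j+g_k)/2$, we also have $\sum_{j,k}g_{jk}|Y_{jk}|^2\le\|\nabla\sqrt\rho\|^2$.

Apply \eqref{eq:pair} with $J=J_{jk}$ and $A=\Sigma_{jk}-2\vartheta Y_{jk}$, so that $A/2-J=\int u_k(\nabla-\vartheta Y)u_j$. Summing over $j$ and $k$ gives
\[
\sum_{j,k}(g_{jk}+c_\gamma e_{jk})|J_{jk}|^2\le\sum_jg_j\|\nabla u_j\|^2-(2\vartheta-\vartheta^2-8C_\gamma\vartheta^2)\|\nabla\sqrt\rho\|^2+2C_\gamma\mathcal S\,.
\]
On the other hand, \eqref{eq:sumrule} and \eqref{eq:critical} give
\[
\sum_{j,k}g_{jk}|J_{jk}|^2=\frac14\sum_{j,k}(f_j-f_k)(\lambda_k-\lambda_j)|X_{jk}|^2=\frac d2\sum_jf_j=\sum_jg_j\|\nabla u_j\|^2+\frac\beta2\|\sqrt\rho\|_\partial^2\,.
\]
Subtract, and choose $\vartheta$ small depending on $\gamma$.
\end{proof}

\subsection{Boundary values of eigenfunctions}

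It remains to show that $\mathcal S$ is much smaller than $\mathcal D$ in high dimension. We begin with the eigenvalues that are well below $1$.

\begin{lemma}\label{lem:low}
We have $\displaystyle\sum_{\lambda_j\le1-\eps^2}\|u_j\|_\partial^2\le C_\eps d^{-2}\,\mathcal D$.
\end{lemma}

\begin{proof}
Let $\Lambda=1-\eps^2/2$ and $\psi_j=(\Lambda-\lambda_j)_+^2$. For almost every $y\in\partial\Omega$ put $K_y=\sum_j\psi_ju_j(y)u_j$. Then $\|K_y\|_1\le C\|K_y\|$, so
\[
d\|K_y\|^2=\int_{\partial\Omega}(x-y)\cdot\nu\,K_y^2-2\int_\Omega K_y\,(x-y)\cdot\nabla K_y\le C\|K_y\|\,\|(x-y)K_y\|_1\,.
\]
The coefficient of $u_k$ in $(x-y)K_y$ is $w_k(y)$, where
\[
w_k=\sum_jX_{jk}\psi_ju_j-\psi_kxu_k=\sum_jX_{jk}(\psi_j-\psi_k)u_j\in H^1(\Omega;\R^d)\,.
\]
Dividing by $\|K_y\|$, squaring and integrating over $y$, we obtain
\begin{equation}\label{eq:uncertainty}
d^2\sum_j\psi_j^2\|u_j\|_\partial^2\le C\sum_k(1+\lambda_k)\|w_k\|_\partial^2\,.
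\end{equation}
Write $w_k=w_k'+w_k''$, where $w_k'$ contains the terms with $\lambda_j,\lambda_k\le\Lambda$.

For these indices, $X_{jk}(\psi_j-\psi_k)=2J_{jk}\bigl((\Lambda-\lambda_j)+(\Lambda-\lambda_k)\bigr)$. The identity $J_{jk}=\Sigma_{jk}/2-\int u_k\nabla u_j$ and \eqref{eq:bessel} show that $\sum_k|\sum_jJ_{jk}c_j|^2\le C\sum_jc_j^2$ on this range of indices. Hence
\[
\sum_k(1+\lambda_k)\|w_k'\|_\partial^2\le C\sum_{\lambda_j\le\Lambda}\|u_j\|_\partial^2\le C_\eps\|\sqrt\rho\|_\partial^2\,.
\]
For the other terms we use $\beta\|w_k''\|_\partial^2\le Q(w_k'')$. With $\delta_{jk}=\lambda_k-\lambda_j$, this gives
\begin{align*}
\sum_k(1+\lambda_k)\|w_k''\|_\partial^2&\le C\sum_{\lambda_j\le\Lambda<\lambda_k}(1+\lambda_k)(\Lambda-\lambda_j)^4|X_{jk}|^2\\
&\le C\sum_{\lambda_j\le\Lambda<\lambda_k}\min\{\delta_{jk}^2,\delta_{jk}^{-1}\}|J_{jk}|^2\le C_\eps\sum_{j,k}e_{jk}|J_{jk}|^2\,.
\end{align*}
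Insert both bounds in \eqref{eq:uncertainty}, and note that $\psi_j\ge\eps^4/4$ when $\lambda_j\le1-\eps^2$.
\end{proof}

For the eigenvalues near $1$ we use Theorem \ref{thm:upper}. This is the only place where $\beta_\infty$ enters. Let $E$ be the span of the $u_j$ with $|\lambda_j-1|\le\eps$.

\begin{lemma}\label{lem:window}
Let $\beta>\beta_\infty$. There are a constant $K$ depending only on $\beta$, and a $d_0$ depending only on $\gamma$ and $\eps$, with the following property. If $d\ge d_0$, then $\|u\|_\partial^2\le K\eps\|u\|^2$ on a subspace of $E$ of codimension
\[
n\le C_\eps(1-\eps)^{d/4}\,\mathcal D\,.
\]
\end{lemma}

\begin{proof}
Diagonalize $\|\cdot\|_\partial^2$ on $E$. Let $E_0$ be the span of the eigenvectors with eigenvalue greater than $K\eps$. We must bound $n=\dim E_0$, and may assume that $n\ge1$.

\medskip
\noindent\emph{Step 1: A boundary layer of controlled measure.}
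Let $\varphi\in H^1(\Omega)$ minimize $\|\nabla\varphi\|^2+\|\varphi\|^2+\|1-\varphi\|_\partial^2$. Then $0\le\varphi\le1$, and
\begin{equation}\label{eq:phi}
\int_\Omega(\nabla\varphi\cdot\nabla w+\varphi w)=\int_{\partial\Omega}(1-\varphi)w\qquad\text{for all }w\in H^1(\Omega)\,.
\end{equation}
Put $\tau=\frac\eps2e^{-2/\sqrt\eps}$ and $A=\{V<1/\eps\}\cap\{\varphi>\tau\}$. Take $w=v^2\varphi$ in \eqref{eq:phi}, where $v=\min\{\sqrt\rho,\sqrt{\eps L}\}$. This gives $\|v\varphi\|^2\le\|\nabla v\|^2+\|v\|_\partial^2$. In view of \eqref{eq:density},
\begin{equation}\label{eq:layer}
L|A|\le C_\eps\mathcal D\,.
\end{equation}

Next take $w=u^2/(\varphi+\tau)$ in \eqref{eq:phi}. First for bounded $u$, and then by density for all $u\in H^1(\Omega)$, we find
\[
\int_{\partial\Omega}\frac{1-\varphi}{\varphi+\tau}u^2+\frac12\int_\Omega|\nabla\log(\varphi+\tau)|^2u^2\le2\|\nabla u\|^2+\|u\|^2\,.
\]
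Define $\chi=\min\bigl\{1,\frac{\sqrt\eps}2\bigl(\log\frac{\varphi+\tau}{2\tau}\bigr)_+\bigr\}$. It vanishes where $\varphi\le\tau$ and equals $1$ where $\varphi+\tau\ge\eps$. The last inequality implies
\begin{equation}\label{eq:cutoff}
\int_\Omega|\nabla\chi|^2u^2\le\eps\|u\|_1^2\,,\qquad\int_{\partial\Omega}(1-\chi^2)u^2\le4\eps\|u\|_1^2\,.
\end{equation}
In particular, multiplication by $\chi$ preserves $H^1(\Omega)$.

\medskip
\noindent\emph{Step 2: Lowering the Robin parameter.}
For $u\in E$ we have $\|(H-1)u\|\le\eps\|u\|$ and $\|u\|_1^2\le(3+2/\beta)\|u\|^2$. By \eqref{eq:cutoff}, with $C$ depending only on $\beta$,
\[
Q(\chi u)=\langle\chi^2u,Hu\rangle+\int_\Omega|\nabla\chi|^2u^2\le\|\chi u\|^2+C\eps\|u\|^2\,.
\]
If $u\in E_0$, then also $\|\chi u\|_\partial^2\ge(K-C)\eps\|u\|^2$. Since $\beta>\beta_\infty$, we can fix $K$ so large that
\[
Q_{\beta_\infty}(\chi u)+\int_\Omega V\chi^2u^2\le\|\chi u\|^2-4\eps\|u\|^2\qquad\text{for }u\in E_0\,.
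\]
In particular $\chi E_0$ has dimension $n$. Let $\mathbf w=(w_1,\dots,w_n)$ be an orthonormal basis of it. Outside $A$, either $\mathbf w=0$ or $V=1/\eps$. Hence
\begin{equation}\label{eq:w}
\sum_lQ_{\beta_\infty}(w_l)\le(1-4\eps)n\,,\qquad\int_A|\mathbf w|^2\ge(1-\eps)n\,.
\end{equation}

\medskip
\noindent\emph{Step 3: Counting.}
Let $t=\frac\eps2\sqrt{n/|A|}$, $\zeta=(1-t/|\mathbf w|)_+$ and $G=\{|\mathbf w|>t\}$. Then $|G|\le n/t^2=4\eps^{-2}|A|$. The map $\mathbf w\mapsto\zeta\mathbf w$ is $1$-Lipschitz on $\R^n$ and fixes the origin. So \eqref{eq:w} gives
\[
\sum_lQ_{\beta_\infty}(\zeta w_l)\le(1-4\eps)n\,,\qquad\sum_l\|\zeta w_l\|^2\ge\int_A\bigl(|\mathbf w|^2-2t|\mathbf w|\bigr)\ge(1-2\eps)n\,.
\]
Let $H_G$ be the operator with form $Q_{\beta_\infty}$ on the functions in $H^1(\Omega)$ that vanish outside $G$. Since $\sum_l|\zeta w_l\rangle\langle\zeta w_l|\le1$, the variational principle yields
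\[
N(H_G,1-\eps)\ge\Tr(H_G-1+\eps)_-\ge(1-\eps)(1-2\eps)n-(1-4\eps)n\ge\eps n\,.
\]
Dilate by $\sqrt{1-\eps}$, which only increases the Robin parameter. Then apply Theorem \ref{thm:upper}, recalling that $\cR(\beta_\infty)=0$. We get
\[
\eps n\le e^{o(d)}(1-\eps)^{d/2}L_{0,d}^{\rm sc}|G|\,,
\]
where $o(d)$ depends only on $d$. The lemma follows from \eqref{eq:layer} and $L_{0,d}^{\rm sc}/L=O(d^\gamma)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Part (1) follows from Lemmas \ref{lem:sign} and \ref{lem:balls}.

Suppose that $r_{\gamma,d}(\beta)>1$, and take $\Omega$ and $V$ from Lemma \ref{lem:extremal}. Lemma \ref{lem:sumrule} and \eqref{eq:crude} give $0<\mathcal D<\infty$ and $\mathcal D\le4C_\gamma\beta^{-2}\mathcal D$. Hence $\beta^2\le4C_\gamma$. This shows that $\beta_c(\gamma,d)$ is finite for every $d$.

Now let $\beta>\beta_\infty$, and let $d\geq d_0$ with $d_0$ as in Lemma \ref{lem:window}. By symmetry, $\mathcal S$ is at most twice the sum over the pairs with $\lambda_j\le\lambda_k$ and $\lambda_j<1$. We divide these pairs into three groups.

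If $\lambda_j\le1-\eps^2$, we use \eqref{eq:gjk}, \eqref{eq:bessel} and Lemma \ref{lem:low}. These pairs contribute at most $C_\eps d^{-2}\mathcal D$.

If $\lambda_j>1-\eps^2$ and $\lambda_k>1+\eps$, then \eqref{eq:gjk} gives $g_{jk}\le\eps g_j/\lambda_k$. By \eqref{eq:bessel}, these pairs contribute at most $C\eps\mathcal D$.

In the remaining pairs, $u_k\in E$ and $g_{jk}\le g_j$. Let $v_1,\dots,v_n$ be an orthonormal basis of the orthogonal complement in $E$ of the subspace in Lemma \ref{lem:window}. The sum $\sum_{u_k\in E}|\Sigma_{jk}|^2$ is unchanged if the $u_k$ are replaced by another orthonormal basis of $E$. Therefore
\[
\sum_{u_k\in E}|\Sigma_{jk}|^2\le K\eps\|u_j\|_\partial^2+\sum_{l=1}^n\Bigl|\int_{\partial\Omega}\nu\,u_jv_l\Bigr|^2\,.
\]
Multiply by $g_j$ and sum over $j$. For the last term use $g_j\le\gamma/\lambda_j$, \eqref{eq:bessel} and $\|v_l\|_\partial^2\le2/\beta$. These pairs contribute at most $C\eps\mathcal D+Cn$.

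Together with Lemma \ref{lem:sumrule}, the three estimates give
\[
\mathcal D\le\Bigl(C\eps+C_\eps d^{-2}+C_\eps(1-\eps)^{d/4}\Bigr)\mathcal D\,.
\]
As $C$ depends only on $\gamma$ and $\beta$, we may choose $\eps$ from the outset so that $C\eps\le1/2$. The inequality is then impossible for large $d$. This proves part (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counting}]
By scaling, take $\lambda=1$. Fix $\gamma>2$ and $\beta'\in(\beta_\infty,\beta)$, and put $\delta=2\gamma/d$. For large $d$ we have $\beta\ge\beta'\sqrt{1+\delta}$. Theorem \ref{thm:threshold} then gives, uniformly in $\Omega$,
\[
N(-\Delta_\Omega^\beta,1)\le\delta^{-\gamma}L_{\gamma,d}^{\rm sc}|\Omega|(1+\delta)^{\gamma+d/2}=\bigl(\Gamma(1+\gamma)(e/\gamma)^\gamma+o(1)\bigr)L_{0,d}^{\rm sc}|\Omega|\,.
\]
Let $d\to\infty$ and then $\gamma\downarrow2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} P.~R.~S. Antunes, P. Freitas, and J.~B. Kennedy, \emph{Asymptotic behaviour and numerical approximation of optimal eigenvalues of the Robin Laplacian}, ESAIM Control Optim. Calc. Var. \textbf{19} (2013), 438--459.

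\bibitem{BL1} M. Baur and S. Larson, \emph{Optimizing Riesz means of Robin Laplace operators on cuboids in a semiclassical limit}, arXiv:2604.11076.

\bibitem{BL2} M. Baur and S. Larson, \emph{Robin counting functions on cuboids in the critical scaling regime}, arXiv:2609.02297.

\bibitem{Berezin} F.~A. Berezin, \emph{Covariant and contravariant symbols of operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1134--1167.

\bibitem{Bossel} M.-H. Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 47--50.

\bibitem{DLS} G. Dai, Y. Long, and Y. Sun, \emph{Minimizing higher Robin eigenvalues with a volume constraint}, arXiv:2612.22085.

\bibitem{Daners} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. \textbf{335} (2006), 767--785.

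\bibitem{FrankGeisinger} R.~L. Frank and L. Geisinger, \emph{Semi-classical analysis of the Laplace operator with Robin boundary conditions}, Bull. Math. Sci. \textbf{2} (2012), 281--319.

\bibitem{FLW} R.~L. Frank, A. Laptev, and T. Weidl, \emph{Schr\"odinger operators: eigenvalues and Lieb--Thirring inequalities}, Cambridge University Press, 2023.

\bibitem{FK} P. Freitas and J.~B. Kennedy, \emph{Extremal domains and P\'olya-type inequalities for the Robin Laplacian on rectangles and unions of rectangles}, Int. Math. Res. Not. IMRN (2021), 13730--13782.

\bibitem{HS} E.~M. Harrell II and J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1797--1809.

\bibitem{KS} R. K\"onig and G. Smith, \emph{The entropy power inequality for quantum systems}, IEEE Trans. Inform. Theory \textbf{60} (2014), 1536--1548.

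\bibitem{LW} A. Laptev and T. Weidl, \emph{Sharp Lieb--Thirring inequalities in high dimensions}, Acta Math. \textbf{184} (2000), 87--111.

\bibitem{LiYau} P. Li and S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{Polya} G. P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 419--433.

\bibitem{Speciel} R. Speciel, \emph{Planar Dirichlet eigenvalue bounds from a trace identity}, arXiv:2610.05636.

\bibitem{Stam} A.~J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\bibitem{Stubbe} J. Stubbe, \emph{Universal monotonicity of eigenvalue moments and sharp Lieb--Thirring inequalities}, J. Eur. Math. Soc. \textbf{12} (2010), 1347--1353.

\bibitem{TangWang} Q. Tang and Z. Wang, \emph{Strict Dirichlet P\'olya inequality for simply connected planar domains}, arXiv:2610.13139.

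\end{thebibliography}

\end{document}
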